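\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\vb}{\overline{v}}
\newcommand{\mub}{\overline{\mu}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\EA}{\overline{\mathsf{OPT}}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\cF}{\mathcal{F}}

\title{Liquid Welfare of Budget Pacing:\\ Sharp Guarantees, Path by Path}
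\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the liquid welfare of $T$ repeated core auctions in which $n$ bidders run gradient-based budget pacing. For i.i.d.\ value profiles bounded by $\vb$, Gaitonde, Li, Light, Lucier and Slivkins proved that the expected liquid welfare is at least half of the optimum minus $O(n\vb\sqrt{T\log(\vb nT)})$. We remove the additive term. With standard step-sizes and budgets linear in $T$, the realized liquid welfare is at least half of the hindsight optimum, except with probability $n e^{-\Omega(\sqrt T)}$. This also holds for values in random order.

The result follows from a deterministic theorem about arbitrary value sequences. If a benchmark allocation gives each bidder value at no more than $\kappa$ times her budget rate, then, as the step-sizes vanish, pacing attains the fraction
$\min\{\frac12,\frac{2\sqrt\kappa+1}{(\sqrt\kappa+1)^2}\}$
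of its liquid welfare. This fraction is tight for every $\kappa\ge1$. Where it is below $\frac12$, no bidding algorithm with vanishing stochastic regret does better against a truthful opponent. Finally, for i.i.d.\ values with arbitrary budgets and step-sizes, we bound the additive loss in expectation by $\frac58 n\vb$, which is optimal up to the constant.
\end{abstract}

\section{Introduction}

Advertisers on large platforms rarely choose their own bids. They report values and a budget, and an automated agent bids for them in a long sequence of auctions. The usual method is \emph{pacing}: the agent divides each value by a common factor, and it raises or lowers this factor as spending runs ahead of or behind schedule. Since all agents adapt at once, the market need not settle down. Even computing a pacing equilibrium is PPAD-hard for second-price auctions \cite{CKK}.

Gaitonde, Li, Light, Lucier and Slivkins \cite{GLLLS} showed that the market is approximately efficient all the same. Suppose that value profiles are i.i.d.\ across rounds, that each round is a core auction, and that every agent runs the gradient-based algorithm of Balseiro and Gur \cite{BG}. Then the liquid welfare $W(\bx)$ of the resulting allocation satisfies
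\begin{equation}\label{eq:old}
\E[W(\bx)]\;\ge\;\tfrac12\,\EA-O\big(n\vb\sqrt{T\log(\vb nT)}\big),
\end{equation}
where $\EA$ is the optimal ex ante liquid welfare.

The factor $\frac12$ cannot be improved, but \eqref{eq:old} has two other limitations. First, the additive term is charged once per bidder. In a single-item market the optimum is at most $\vb T$, so the bound says nothing when there are more than about $\sqrt T$ bidders. Second, the bound holds in expectation over i.i.d.\ values, whereas real traffic has cycles and surges. This leads to our question: \emph{how much liquid welfare does pacing secure on the sequence of values that actually arrives?}

\subsection{Our Contributions}

We keep the algorithm and the class of auctions from \cite{GLLLS}, and we likewise assume nothing about convergence.

\xhdr{First Result: Half of the Optimum, with No Additive Loss.}
Let the value profiles be i.i.d., or arbitrary but randomly ordered. We prove that
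\[
W(\bx)\;\ge\;\tfrac12\,\OPT(\bv)
\]
with overwhelming probability, where $\OPT(\bv)$ is the optimum in hindsight (Theorem~\ref{thm:simple}). Each step-size may be anywhere between $4/B_k$ and $1/(16\vb)$, where $B_k$ is the agent's budget. At the standard step-size $1/\sqrt T$, the failure probability is at most $nT^2e^{-\sqrt T/(2\vb)}$.

\xhdr{Second Result: The Exact Ratio for Arbitrary Values.}
Randomness is used above only to ensure that the optimum is spread over time. Suppose a benchmark gives each agent value at no more than $\kappa$ times her per-round budget, apart from short bursts. Then on \emph{every} value sequence, pacing with small step-sizes attains essentially the fraction
\begin{equation}\label{eq:r}
r(\kappa)\;=\;
\begin{cases}
\dfrac12, & 1\le\kappa\le 3+2\sqrt2,\\[3mm]
\dfrac{2\sqrt\kappa+1}{(\sqrt\kappa+1)^2}, & \kappa>3+2\sqrt2,
\end{cases}
\end{equation}
of the benchmark's liquid welfare (Theorem~\ref{thm:main}). So the factor $\frac12$ survives sustained surges of up to $3+2\sqrt2\approx5.83$ times the budget rate. It also holds asymptotically for all stationary ergodic values. For fully adversarial values, one can take $\kappa$ to be the largest ratio of a value to a per-round budget. The guarantee is then about $2/\sqrt\kappa$ for large $\kappa$. The best earlier guarantee that we know of for learning bidders in this setting is about $1/\kappa$, and only for first-price auctions \cite{FT}.

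The function $r$ is tight for every $\kappa$, already for single-item second-price auctions (Theorem~\ref{thm:tight}). Beyond the threshold, the same loss is forced on any algorithm with vanishing regret in stochastic environments (Theorem~\ref{thm:any}).

\xhdr{Third Result: The Optimal Additive Term in General.}
Under the hypotheses of \eqref{eq:old}, with no condition on budgets or step-sizes, we replace the additive term by $\frac58n\vb$ (Theorem~\ref{thm:expected}). A loss of order $n\vb$ is necessary in this generality (Proposition~\ref{prop:additive}). The bound covers all generalized pacing algorithms of \cite{GLLLS}. It also covers two of their optimistic algorithms with the default predictor, for which the known loss was of order $T^{3/4}$ at the standard step-size.

\xhdr{Map of the paper.}
Section~\ref{sec:model} sets up the model. Section~\ref{sec:path} proves the pathwise guarantees, and Section~\ref{sec:exp} the guarantee in expectation. Section~\ref{sec:lower} gives the lower bounds. Three proofs are deferred to the appendices.

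\subsection{Related Work}

\xhdr{Pacing and liquid welfare.}
Liquid welfare is due to Dobzinski and Paes Leme \cite{DPL}. The factor $\frac12$ is tight for pacing equilibria of truthful auctions \cite{ABM,BCHIL} and of bid-maximizing pay-your-bid mechanisms \cite{AK}. The closest work is \cite{GLLLS}, and we reuse two of its ideas: the core property charges lost value to revenue, and rounds with a positive multiplier are paid for at the target rate. Our new ingredient is to use the agents' surplus, which that analysis discards when it bounds revenue by liquid welfare. Lucier et al.\ \cite{LPSZ} extend \eqref{eq:old} to return-on-investment constraints, which we do not treat. With budgets alone, their guarantee specializes to that of \cite{GLLLS}.

\xhdr{Welfare from regret.}
Fikioris and Tardos \cite{FT} consider first-price auctions with adversarial values. If each bidder is $\gamma$-competitive with her best fixed multiplier, they obtain a $1/(\gamma+\frac12+O(1/\gamma))$ fraction of the optimum, and they give an algorithm with $\gamma=\kappa$. Their theorem applies to more algorithms than ours, but they show that its hypothesis cannot yield more than $1/\gamma$. Kroll, Sch\"afer and Tsikiridis \cite{KST} give tight bounds for coarse correlated equilibria with budgets in expectation. Both papers weigh payments against utilities and distinguish bidders by whether their value reaches their budget, as our Lemma~\ref{lem:charge} does. We make no use of regret bounds in our guarantees. This matters because vanishing regret for all pacing bidders at once is PPAD-hard to achieve \cite{YKK}.

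\xhdr{Non-stationary inputs.}
Such inputs have been studied for a single budgeted decision maker \cite{BG,BLM} and for fair division by pacing \cite{YLGK}. Single-agent benchmarks that restrict consumption over time windows, or keep it close to a schedule, appear in \cite{LDPSM,BLMSX}. Our regularity condition is the leaky-bucket constraint of network calculus \cite{Cruz}, applied to value.

\section{Our Model and Preliminaries}\label{sec:model}

\xhdr{The Allocation Problem.}
We follow \cite{GLLLS}. There are $n$ agents and $T$ rounds. The feasible allocations in a round form a closed, convex and downward-closed set $X\subseteq[0,1]^n$. In round $t$, agent $k$ sees her per-unit value $v_{k,t}\in[0,\vb_k]$, bids $b_{k,t}\ge0$, receives $x_{k,t}$ and pays $z_{k,t}$. We write $\bv_t$ for the value profile, $\bv$ for the whole sequence, and $\vb=\max_k\vb_k$. Agent $k$ has a budget $B_k>0$ and a target rate $\rho_k=B_k/T$. Her remaining budget is $B_{k,t}=B_k-\sum_{s<t}z_{k,s}$.

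\xhdr{Core Auctions.}
An auction maps bids $\bb$ to an allocation $\bx(\bb)\in X$ and payments $p_k(\bb)$. It is a \emph{core auction} if $0\le p_k(\bb)\le b_kx_k(\bb)$ for all $k$, and
\begin{equation}\label{eq:core}
\sum_{k\in[n]}p_k(\bb)+\sum_{k\in S}\big(b_kx_k(\bb)-p_k(\bb)\big)\;\ge\;\sum_{k\in S}b_ky_k
\qquad\text{for all }S\subseteq[n],\ \by\in X.
\end{equation}
First-price, single-item second-price, and generalized second-price auctions are examples \cite{GLLLS}.

\xhdr{Liquid Welfare.}
Given $\bv$, the liquid welfare of an allocation sequence $\by\in X^T$ and the hindsight optimum are
\[
W(\by)=\sum_k\min\Big\{B_k,\ \sum_ty_{k,t}v_{k,t}\Big\},\qquad \OPT(\bv)=\max_{\by\in X^T}W(\by).
\]
We reserve $\bx$ for the sequence produced by the auctions. For a distribution $F$ of value profiles, the ex ante optimum is
\[
\EA=\sup_{\by(\cdot)}\ \sum_kT\min\big\{\rho_k,\ \E_{\bv_1\sim F}[y_k(\bv_1)v_{k,1}]\big\},
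\]
where $\by(\cdot)$ ranges over measurable maps from value profiles to $X$. As $X$ is downward closed, it suffices to consider maps with $\E[y_k(\bv_1)v_{k,1}]\le\rho_k$ for all $k$. For i.i.d.\ profiles, $\E[\OPT(\bv)]\le\EA$ \cite[Section 3 and Appendix C]{GLLLS}.

\xhdr{Pacing Algorithm.}
\emph{Gradient pacing} \cite{BG} is Algorithm 1 of \cite{GLLLS}. It has a step-size $\eps_k>0$ and a cap $\mub_k\in[0,\infty]$. It starts from $\mu_{k,1}=0$ and sets
\begin{equation}\label{eq:alg}
b_{k,t}=\min\Big\{\frac{v_{k,t}}{1+\mu_{k,t}},\,B_{k,t}\Big\},\qquad
\mu_{k,t+1}=\Pi_{[0,\mub_k]}\big(\mu_{k,t}+\eps_k(z_{k,t}-\rho_k)\big),
\end{equation}
where $\Pi$ denotes projection. An agent who has run out of money thus bids zero. We call the cap \emph{standard} if $\mub_k\ge\vb_k/\rho_k-1$, the usual requirement in \cite{BG,GLLLS}. Note that
\begin{equation}\label{eq:step}
\mu_{k,t+1}\le\mu_{k,t}+\eps_kz_{k,t}\le\mu_{k,t}+\eps_k\vb_k .
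\end{equation}
We drop the index $k$ whenever the agent is fixed, and write $s^+=\max\{s,0\}$.

\section{Pathwise Guarantee: Liquid Welfare without Additive Loss}\label{sec:path}

A random sequence $\bv$ is \emph{exchangeable} if its law does not change when the rounds are permuted. This includes i.i.d.\ profiles and any fixed list of profiles in uniformly random order.

\begin{theorem}\label{thm:simple}
Consider any core auction and any exchangeable value sequence. Let every agent run gradient pacing with a standard cap and a step-size satisfying $4/B_k\le\eps_k\le1/(16\vb_k)$. Put $q=T^2\sum_ke^{-1/(2\eps_k\vb_k)}$. Then
\[
\Pr\big[\,W(\bx)\ge\tfrac12\OPT(\bv)\,\big]\ge1-q
\qquad\text{and}\qquad
\E[W(\bx)]\ge\tfrac{1-q}{2}\,\E[\OPT(\bv)].
\]
\end{theorem}

We derive this from a deterministic statement, which depends on how quickly the benchmark delivers value.

\begin{definition}
Fix $\bv$, a rate $\kappa\ge1$, and burst sizes $\bsig=(\sigma_1,\dots,\sigma_n)\ge0$. An allocation sequence $\by\in X^T$ is \textbf{$(\kappa,\bsig)$-regular} if
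\[
\sum_{t\in I}y_{k,t}v_{k,t}\le\kappa\rho_k|I|+\sigma_k
\qquad\text{for every agent $k$ and every interval }I\subseteq[T].
\]
\end{definition}

\begin{theorem}\label{thm:main}
Consider any core auction and any value sequence, and let every agent run gradient pacing. Let $\by$ be $(\kappa,\bsig)$-regular, and suppose that $\delta:=\max_k\eps_k(\sigma_k+\kappa\vb_k)<1$. With $r$ as in \eqref{eq:r}:
\begin{itemize}
\item[(a)] $W(\bx)\ge r\big(\frac{\kappa}{1-\delta}\big)\cdot\big(W(\by)-\sum_k\vb_k\big)$.
\item[(b)] If the caps are standard and $B_k\ge\sigma_k+7\kappa\sqrt{\vb_k/\eps_k}$ for all $k$, then
$W(\bx)\ge r\big(\frac{\kappa}{1-\delta}\big)\cdot W(\by)$.
\end{itemize}
\end{theorem}

The theorem refers only to the realized sequence. Hence the values may be chosen by an adaptive adversary, and $\by$ may be chosen in hindsight. If $\vb_k\le\kappa\rho_k$ for all $k$, then every allocation sequence is $(\kappa,\boldsymbol 0)$-regular, and part (b) gives the following.

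\begin{corollary}\label{cor:adv}
Fix $\kappa\ge1$ and parameters with $\vb_k\le\kappa\rho_k$ for all $k$. Let all agents run gradient pacing in a core auction, with standard caps and $\eps_k=1/\sqrt T$. For all large $T$ and every value sequence,
\[
W(\bx)\ge\big(r(\kappa)-O(T^{-1/2})\big)\cdot\OPT(\bv).
\]
If $\kappa<3+2\sqrt2$, then for all large $T$ and every value sequence, $W(\bx)\ge\frac12\OPT(\bv)$.
\end{corollary}

Temporal dependence alone does not lower the factor. The next corollary is proved in Appendix~\ref{app:erg}.

\begin{corollary}\label{cor:erg}
Fix $n$, the rates $\rho_k$, and a bounded stationary ergodic process of value profiles with marginal $F$. Let all agents run gradient pacing in a core auction, with step-sizes that tend to $0$ as $T\to\infty$. Then $\E[W(\bx)]\ge\frac12\EA-o(T)$.
\end{corollary}

\subsection{Proof Sketch and Intuition}

The core property covers the benchmark's value, as measured by the bids, with surplus and revenue. Revenue is in turn at most the liquid welfare, and this gives the factor $\frac12$. What remains uncovered is the value that agents hide by shading. For an agent whose value reaches her budget this is harmless, since no allocation gives her more liquid value.

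Consider any other agent, and suppose her multiplier stays near some $\mu>0$. She pays about $\rho$ per round. Each unit she pays buys at least $1+\mu$ units of value, so shading earns her a surplus of at least $\mu\rho$ per round. This surplus helps twice: it is part of her liquid value, and it is slack in the bound of revenue by liquid welfare. We thus have a credit of $(1+2\mu)\rho$ per round. The benchmark value she hides is at most $\kappa\rho\,\mu/(1+\mu)$ per round. The credit covers it for all $\mu$ exactly when
\[
\kappa\le\min_{\mu>0}\frac{(1+2\mu)(1+\mu)}{\mu}=3+2\sqrt2 .
\]
In random order the optimum has rate at most $1$ on average, so there is ample room to absorb its fluctuations. For larger $\kappa$ we give revenue a weight $\theta>1$, and the best choice of $\theta$ yields \eqref{eq:r}. The multipliers need not stay near any value, so the proof carries out this accounting on each level set $\{t:\mu_t>h\}$.

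\subsection{Proof Preliminaries}\label{sec:prelim}

Fix a run in which no agent bids above her value or exceeds her budget, and fix any $\by\in X^T$. For each agent and round, define the benchmark value, the \emph{gain} and the \emph{charge} by
\[
a_t=y_tv_t,\qquad g_t=\min\{y_tb_t,\ x_tb_t-z_t\},\qquad c_t=y_tb_t-g_t .
\]
All three lie in $[0,\vb_k]$. The agent's total payment, surplus and charge are
\[
P=\sum_tz_t,\qquad U=\sum_t(x_tv_t-z_t),\qquad C=\sum_tc_t .
\]

\begin{lemma}\label{lem:charge}
For every $\theta\ge0$,
\[
(1+\theta)\,W(\bx)\ \ge\ \sum_k\Big(\min\{B_k,\ P_k+(1+\theta)U_k\}+\theta C_k\Big).
\]
\end{lemma}

\begin{proof}
We have $c_{k,t}=\big(y_{k,t}b_{k,t}-(x_{k,t}b_{k,t}-z_{k,t})\big)^+$. So \eqref{eq:core} with $S=\{k:c_{k,t}>0\}$ gives $\sum_kc_{k,t}\le\sum_kz_{k,t}$. Hence $\sum_kC_k\le\sum_kP_k$, and
\[
(1+\theta)W(\bx)\ge\sum_k\Big((1+\theta)\min\{B_k,P_k+U_k\}-\theta P_k+\theta C_k\Big).
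\]
It remains to note that $(1+\theta)B_k-\theta P_k\ge B_k$.
\end{proof}

The next lemma is a weighted form of the epoch argument in \cite{GLLLS}, which corresponds to $\varphi(\mu)=\mathbf 1\{\mu>0\}$. The proof is the usual telescoping argument for gradient descent.

\begin{lemma}\label{lem:level}
Let $\mu_1=0$ and let $\mu_t$ follow the update in \eqref{eq:alg}, for arbitrary payments $z_t$. Let $\varphi$ be nondecreasing on $[0,\infty)$ with $\varphi(0)=0$. Then for all $\tau\le T$,
\[
\sum_{t\le\tau}\varphi(\mu_{t+1})(z_t-\rho)\ \ge\ \frac1\eps\int_0^{\mu_{\tau+1}}\varphi(s)\,ds .
\]
In particular, $\rho\sum_{t\le T}\varphi(\mu_t)\le\sum_{t\le T}\varphi(\mu_{t+1})z_t$.
\end{lemma}

\begin{proof}
If $\mu_{t+1}>0$ then $\eps(z_t-\rho)\ge\mu_{t+1}-\mu_t$, and otherwise $\varphi(\mu_{t+1})=0$. In both cases
\[
\eps\,\varphi(\mu_{t+1})(z_t-\rho)\ge\varphi(\mu_{t+1})(\mu_{t+1}-\mu_t)\ge\int_{\mu_t}^{\mu_{t+1}}\varphi(s)\,ds,
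\]
where the last step uses monotonicity. Summing over $t$ gives the first claim. The second follows because $\varphi\ge0$ and $\varphi(\mu_1)=0$.
\end{proof}

\begin{lemma}\label{lem:bucket}
Suppose that $\sum_{t\in I}a_t\le\kappa\rho|I|+\sigma$ for all intervals $I$. For any weights $\omega_1,\dots,\omega_T\ge0$ with $\omega_1=0$,
\[
\sum_ta_t\omega_t\ \le\ \kappa\rho\sum_t\omega_t+\sigma\sum_{t<T}(\omega_{t+1}-\omega_t)^+ .
\]
\end{lemma}

\begin{proof}
For $h\ge0$, the set $\{t:\omega_t>h\}$ is a disjoint union of $N(h)$ intervals, where $N(h)$ counts the rounds $t<T$ with $\omega_t\le h<\omega_{t+1}$. The sum of $a_t$ over this set is therefore at most $\kappa\rho\,|\{t:\omega_t>h\}|+\sigma N(h)$. Integrate over $h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first choose the revenue weight and reduce the theorem to an inequality for one agent. We then prove that inequality in two cases, according to whether the remaining budget ever limits her bid.

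\xhdr{Step 1: Reduction to One Agent.}
Let
\[
w=\max\Big\{\sqrt{\tfrac{\kappa}{1-\delta}},\ 1+\sqrt2\Big\},\qquad
\theta=\frac{w^2}{2w+1},\qquad
\psi(\mu)=\Big(1-\frac{\theta}{1+\mu}\Big)^+ .
\]
Then $\theta\ge1$ and $\frac1{1+\theta}=\frac{2w+1}{(w+1)^2}=r\big(\frac\kappa{1-\delta}\big)$. Since $\theta\ge1$, the function $\psi$ is nondecreasing and $1$-Lipschitz on $[0,\infty)$, with $\psi(0)=0$. For $s=1+\mu$, the AM--GM inequality gives
\[
(1+\theta)s+\frac{w^2\theta}{s}\ \ge\ 2w\sqrt{\theta(1+\theta)}=\frac{2w^2(w+1)}{2w+1}=w^2+\theta .
\]
Rearranging, $w^2\psi(\mu)\le1+(1+\theta)\mu$. As $\kappa\le(1-\delta)w^2$, we obtain
\begin{equation}\label{eq:key}
\kappa\psi(\mu)+\delta\ \le\ 1+(1+\theta)\mu\qquad\text{for all }\mu\ge0 .
\end{equation}

Fix an agent. From now on $\vb$ denotes her own bound $\vb_k$. Since $v_t\ge(1+\mu_t)b_t$ and $x_tb_t\ge z_t$,
\[
x_tv_t-z_t\ \ge\ \mu_tx_tb_t+(x_tb_t-z_t)\ \ge\ \mu_tz_t+g_t .
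\]
Also $(1+\theta)g_t+\theta c_t\ge\theta y_tb_t$. So her term in Lemma~\ref{lem:charge} is at least $\min\{B,\Phi\}$, where
\[
\Phi:=P+(1+\theta)\sum_t\mu_tz_t+\theta\sum_ty_tb_t .
\]
Let $Y=\sum_ta_t$. It now suffices to prove $\Phi\ge\min\{B,Y\}-\vb$ for part (a), and $\Phi\ge\min\{B,Y\}$ for part (b).

\xhdr{Step 2: The Budget Never Limits the Bid.}
Suppose that $b_t=v_t/(1+\mu_t)$ for all $t$. Then $a_t-\theta y_tb_t\le a_t\psi(\mu_t)$. By \eqref{eq:step}, $\psi(\mu_{t+1})-\psi(\mu_t)\le\eps z_t\le\eps\vb$. Therefore
\begin{align*}
Y-\theta\sum_ty_tb_t\ \le\ \sum_ta_t\psi(\mu_t)
&\le\kappa\rho\sum_t\psi(\mu_t)+\sigma\eps\sum_tz_t&&\text{(Lemma~\ref{lem:bucket})}\\
&\le\sum_tz_t\big(\kappa\psi(\mu_{t+1})+\sigma\eps\big)&&\text{(Lemma~\ref{lem:level})}\\
&\le\sum_tz_t\big(\kappa\psi(\mu_t)+\delta\big)&&\text{(definition of $\delta$)}\\
&\le P+(1+\theta)\sum_t\mu_tz_t&&\text{(by \eqref{eq:key})}.
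\end{align*}
That is, $\Phi\ge Y$.

\xhdr{Step 3: The Budget Limits Some Bid.}
Let $\tau$ be the first round with $B_\tau<v_\tau/(1+\mu_\tau)$. Then $B_\tau<\vb$, so $\Phi\ge P>B-\vb$. This completes part (a).

For part (b) we may assume $\Phi<B$. The agent then has almost no surplus from shading, and we show that her benchmark value must be small. From $P>B-\vb$ and $\theta\ge1$ we get
\begin{equation}\label{eq:small}
2\sum_t\mu_tz_t+\sum_ty_tb_t<\vb .
\end{equation}
Put $\Lambda=\sqrt{\vb/\eps}$. Since $\eps\vb\le\delta<1$, we have $\vb\le\Lambda$. Apply Lemma~\ref{lem:level} to $\varphi(\mu)=(\mu-\eps\vb)^+$, which satisfies $\varphi(\mu_{s+1})\le\mu_s$ by \eqref{eq:step}. For every $t$ this gives
\[
\frac{\varphi(\mu_t)^2}{2\eps}\le\sum_s\mu_sz_s<\frac{\vb}{2},
\qquad\text{and so}\qquad
\mu_t\le\eps\vb+\sqrt{\eps\vb}\le2\eps\Lambda\le2 .
\]
For $t<\tau$ we thus have $a_t=(1+\mu_t)y_tb_t\le3y_tb_t$. By \eqref{eq:small}, $\sum_{t<\tau}a_t\le3\vb$.

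Next we show that few rounds remain at time $\tau$. A standard cap never binds (cf.\ \cite{BG,BLM}). Indeed, $z_t\le\vb/(1+\mu_t)$, and the map $\mu\mapsto\mu+\eps(\vb/(1+\mu)-\rho)$ is nondecreasing and is at most $\mub$ at $\mu=\mub$. Hence $\mu_\tau\ge\eps\sum_{t<\tau}(z_t-\rho)$, which rearranges to
\[
\rho\,(T-\tau+1)\le B_\tau+\mu_\tau/\eps\le3\Lambda .
\]
By regularity, $\sum_{t\ge\tau}a_t\le3\kappa\Lambda+\sigma$. Using $B\ge\sigma+7\kappa\Lambda$, we conclude that
\[
Y\le\sigma+6\kappa\Lambda\le B-\vb<\Phi .
\]
This completes part (b). \qed

\subsection{Proof of Theorem~\ref{thm:simple}}

Applying an independent uniform permutation to an exchangeable sequence preserves its law. So it suffices to consider a fixed list of profiles in uniformly random order. In this case $\OPT(\bv)$ is a constant, and the second claim follows from the first.

Choose an optimal allocation for the list. Scale it down so that each agent's total value is at most $B_k$, and let $\by$ be this allocation permuted along with the profiles. Fix an agent and an interval $I$. The numbers $(a_t)_{t\in I}$ are a sample without replacement from a population in $[0,\vb_k]$ with mean at most $\rho_k$. By \cite[Theorem 4]{Hoeffding}, the expectation of a continuous convex function of the sample sum is at most its value under sampling with replacement. Since $e^s\le1+2s$ on $[0,1]$,
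\[
\E\exp\Big(\sum_{t\in I}a_t/\vb_k\Big)\le(1+2\rho_k/\vb_k)^{|I|}\le e^{2\rho_k|I|/\vb_k}.
\]
Take $\sigma_k=1/(2\eps_k)$. By Markov's inequality, $\sum_{t\in I}a_t$ exceeds $2\rho_k|I|+\sigma_k$ with probability at most $e^{-1/(2\eps_k\vb_k)}$. A union bound shows that $\by$ is $(2,\bsig)$-regular with probability at least $1-q$.

On this event we apply Theorem~\ref{thm:main}(b) with $\kappa=2$. We have $\delta\le\frac12+\frac18$, so $\kappa/(1-\delta)\le\frac{16}3<3+2\sqrt2$ and the factor is $\frac12$. The budget condition holds because
\[
\sigma_k+14\sqrt{\vb_k/\eps_k}=\frac{\frac12+14\sqrt{\eps_k\vb_k}}{\eps_k}\le\frac4{\eps_k}\le B_k .
\]
Hence $W(\bx)\ge\frac12W(\by)=\frac12\OPT(\bv)$. \qed

\section{Guarantee in Expectation: All Budgets and Other Algorithms}\label{sec:exp}

We return to the setting of \eqref{eq:old}, with the ex ante benchmark and unrestricted parameters. Here we need very little from the bidding rule.

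\begin{definition}
An agent's \emph{backlog} is given by $Q_1=0$ and $Q_{t+1}=(Q_t+z_t-\rho)^+$. Her algorithm is \textbf{backlog-driven} if it never bids above her value, never exceeds her budget, and bids $b_t=v_t$ whenever $Q_t=0$ and $B_t\ge\vb_k$.
\end{definition}

\begin{theorem}\label{thm:expected}
Consider any core auction, with value profiles drawn i.i.d.\ from any distribution $F$. If every agent runs a backlog-driven algorithm, then
\[
\E[W(\bx)]\ \ge\ \frac12\,\EA-\frac58\sum_k\vb_k .
\]
\end{theorem}

\begin{remark}
By induction, the update in \eqref{eq:alg} satisfies $\mu_t\le\eps Q_t$. So gradient pacing is backlog-driven for every step-size and cap. The same goes for the generalized pacing algorithms of \cite{GLLLS}, which use this update but may bid anything up to the value when $\mu_t>0$.

The optimistic mirror descent and optimistic FTRL algorithms of \cite[Section 5]{GLLLS} are also backlog-driven when the predictor is the last gradient. Both use the multiplier $\Pi_{[0,\mub]}(\nu_{t+1}+\eps(z_t-\rho))$ in round $t+1$. For the first, $\nu$ follows the update in \eqref{eq:alg}, and for the second, $\nu_{t+1}=\eps\sum_{s\le t}(z_s-\rho)$. In either case $\nu_{t+1}\le\eps Q_{t+1}$. If $Q_{t+1}=0$ then also $z_t\le\rho$, so the multiplier is $0$.
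\end{remark}

\subsection{Proof of Theorem~\ref{thm:expected}}

The $\sqrt T$ term in \eqref{eq:old} comes from comparing a random sum with its mean. Lemma~\ref{lem:charge} counts the surplus twice, so we only need to compare \emph{twice} a nonnegative sum with its mean. A multiplicative Chernoff bound does this at constant cost.

Fix a map $\by(\cdot)$ with $\alpha_k:=\E[y_k(\bv_1)v_{k,1}]\le\rho_k$ for all $k$, and use the notation of Section~\ref{sec:prelim} with $\by_t=\by(\bv_t)$. By Lemma~\ref{lem:charge} with $\theta=1$, it suffices to show for each agent that
\begin{equation}\label{eq:goal}
\E\big[\min\{B,P+2U\}+C\big]\ge T\alpha-\tfrac54\vb ,
\end{equation}
where $\vb$ again denotes her own bound. Let $\cF_t$ be the history through round $t$, including any internal randomness used so far. The indicator $J_t=\mathbf 1\{Q_t=0,\ B_t\ge\vb\}$ is $\cF_{t-1}$-measurable. Define
\[
G=\sum_tJ_tg_t,\qquad \overline G=\sum_tJ_t\,\E[g_t\mid\cF_{t-1}],\qquad
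Z=\rho\sum_t(1-J_t)+\overline G,\qquad D=\overline G-2G .
\]

\xhdr{Step 1: Comparing $Z$ with the Benchmark.}
If $J_t=1$ then $b_t=v_t$, so $g_t+c_t=a_t$. Moreover $\E[a_t\mid\cF_{t-1}]=\alpha\le\rho$. Thus $Z\le\rho T=B$ almost surely, and
\begin{equation}\label{eq:Z}
\E[Z+C]\ \ge\ \sum_t\E\big[\rho(1-J_t)+J_ta_t\big]\ \ge\ T\alpha .
\end{equation}

\xhdr{Step 2: A Bound on Each Path.}
We claim that
\begin{equation}\label{eq:pathZ}
\min\{B,P+2U\}\ \ge\ Z-\max\{\vb,D\}.
\end{equation}
If $P>B-\vb$, this follows from $U\ge0$ and $Z\le B$. Otherwise $B_t\ge\vb$ in all rounds, so $1-J_t=\mathbf 1\{Q_t>0\}$. The backlog follows the update in \eqref{eq:alg} with $\eps=1$ and $\mub=\infty$. So Lemma~\ref{lem:level} with $\varphi(s)=\mathbf 1\{s>0\}$ gives $P\ge\rho\sum_t(1-J_t)$. Also $U\ge G$, because $b_t\le v_t$. Hence $P+2U\ge Z-D$. Together with $B\ge Z$, this proves \eqref{eq:pathZ}.

\xhdr{Step 3: The Shortfall Is Constant.}
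Let $\xi_t=J_tg_t/\vb\in[0,1]$. By convexity, $e^{-3\xi_t/2}\le1-(1-e^{-3/2})\xi_t\le1-\frac34\xi_t$. Therefore
\[
\E\big[e^{-3\xi_t/2}\mid\cF_{t-1}\big]\le\exp\big(-\tfrac34\E[\xi_t\mid\cF_{t-1}]\big),
\]
and iterating over $t$ gives $\E[e^{3D/(4\vb)}]\le1$. Applying $s^+\le e^{s-1}$ to $s=\frac34(D/\vb-1)$, we find
\[
\E[\max\{\vb,D\}]=\vb+\vb\,\E[(D/\vb-1)^+]\le\vb\big(1+\tfrac43e^{-7/4}\big)\le\tfrac54\vb .
\]
With \eqref{eq:Z} and \eqref{eq:pathZ}, this proves \eqref{eq:goal}. \qed

\section{Lower Bounds}\label{sec:lower}

\subsection{The Ratio}

For $\kappa\le3+2\sqrt2$, the familiar equilibrium example \cite{ABM,BCHIL} shows that $r(\kappa)=\frac12$ is tight. Take a second-price auction with two agents, $\rho_1=\rho_2=1$, constant values $H>1$ and $1$, and ties broken in favor of agent $1$. Under gradient pacing, agent $1$ wins every round at price $1$, so $W(\bx)=T$. The constant allocation $(1/H,1-1/H)$ is $(1,\boldsymbol0)$-regular and has liquid welfare $(2-1/H)T$.

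The next two theorems cover the remaining range. They are proved in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:tight}
Fix $\kappa>3+2\sqrt2$, and let $\eps=\eps(T)$ satisfy $\eps\to0$ and $\eps T\to\infty$. For infinitely many $T$ there is a deterministic single-item second-price instance, with $n$, $\rho_k$ and $\vb_k$ independent of $T$, such that:
\begin{itemize}
\item[(i)] some optimal allocation is $(\kappa,\bsig)$-regular with $\sigma_k=\vb_k$, and $\vb_k\le(\lceil\kappa\rceil+1)\rho_k$ for all $k$;
\item[(ii)] if all agents run gradient pacing with step-size $\eps$ and standard caps, then
$W(\bx)\le(r(\kappa)+o(1))\,\OPT(\bv)$.
\end{itemize}
\end{theorem}

So the function $r$ in Theorem~\ref{thm:main} is best possible. In Corollary~\ref{cor:adv}, where $\kappa$ bounds the values themselves, the limiting worst-case ratio lies between $r(\kappa)$ and $r(\kappa-1)$ for integers $\kappa\ge7$. Both are asymptotic to $2/\sqrt\kappa$.

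One might hope to avoid this loss with a different learning rule. Consider a single bidder in a repeated second-price auction, whose value and highest competing bid form an i.i.d.\ sequence of pairs. Her objective is either value or quasilinear utility. Say that a budget-feasible algorithm has \emph{vanishing stochastic regret} if, for every such bounded distribution and every fixed $\rho$, its expected objective is at least that of any fixed multiplier minus $o(T)$. Gradient pacing with step-size $1/\sqrt T$ has this property for utility \cite{BG,BLM}.

\begin{theorem}\label{thm:any}
Fix $\kappa>3+2\sqrt2$ and $\zeta>0$. Let agent $1$ run any algorithm with vanishing stochastic regret, and let agent $0$ bid $\min\{v_{0,t},B_{0,t}\}$. For all large $T$ there is a random two-agent second-price instance in which some optimal allocation is always $(\kappa,\boldsymbol0)$-regular, and
\[
\E[W(\bx)]\le(r(\kappa)+\zeta)\,\E[\OPT(\bv)] .
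\]
\end{theorem}

Agent $0$ here runs gradient pacing with cap $0$. Hence Theorem~\ref{thm:main}(a) applies when agent $1$ runs gradient pacing, and the two bounds match.

\subsection{The Additive Term}

\begin{proposition}\label{prop:additive}
Let $n$ be a multiple of $6$, let $T\ge n/6$, and let $\vb>0$. There are budgets and an i.i.d.\ single-item instance such that, for any bidding algorithms and any auction with a single winner per round,
\[
\E[W(\bx)]\le\tfrac12\,\E[\OPT(\bv)]-\tfrac1{50}\,n\vb .
\]
\end{proposition}

\begin{proof}
Split the agents into groups of six, and let every budget be $\vb/6$. In each round at most one group is active, each with probability $1/T$. Members of the active group have value $\vb$, and all other values are $0$. There are $n/6$ active rounds in expectation, and each adds at most $\vb/6$ to the liquid welfare. So $\E[W(\bx)]\le n\vb/36$. Splitting the item equally within the active group yields $\vb$ for every group that is ever active, so $\E[\OPT(\bv)]\ge(1-1/e)\,n\vb/6$. Finally, $(1-1/e)/12-1/36>1/50$.
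\end{proof}

This example uses budgets smaller than a single value. It shows that Theorem~\ref{thm:expected} is optimal up to the constant, and that Theorem~\ref{thm:simple} needs some lower bound on the budgets.

\section{Conclusions and Open Questions}

The efficiency of gradient pacing is governed by how evenly the benchmark spreads value over time, and the exact dependence is given by \eqref{eq:r}. Random arrivals fall well inside the range where the factor is $\frac12$, which is why their fluctuations cost nothing. We leave three questions open.

\xhdr{(1)} In expectation, Theorem~\ref{thm:simple} still loses the factor $1-q$. Can this exponentially small loss be removed when budgets are large?

\xhdr{(2)} Theorem~\ref{thm:main} allows bursts of size up to about $1/\eps_k$ beyond the rate $\kappa$. What is the exact ratio for longer bursts?

\xhdr{(3)} Do the results extend to return-on-investment constraints \cite{LPSZ}? Our proofs rely on the gap between value and payment, and a binding constraint of that kind closes the corresponding gap.

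\appendix

\section{Omitted Proof from Section~\ref{sec:path}: Ergodic Values}\label{app:erg}

\begin{proof}[Proof of Corollary~\ref{cor:erg}]
Fix a map $\by(\cdot)$ with $\alpha_k=\E[y_k(\bv_1)v_{k,1}]\le\rho_k$ for all $k$, and fix an integer $L$. Cut time into $\lfloor T/L\rfloor$ blocks of length $L$, and allocate nothing in the leftover rounds. Within a block allocate $\by(\bv_t)$, scaling each agent's share down if necessary so that her value in the block is at most $L\rho_k$.

An interval contains some whole blocks and meets at most two others. So this benchmark is $(1,\bsig)$-regular with $\sigma_k=2L\rho_k$. Since the step-sizes vanish, Theorem~\ref{thm:main}(a) applies with factor $\frac12$ for all large $T$.

Let $S_{k,L}=\sum_{t\le L}y_k(\bv_t)v_{k,t}$. Agent $k$'s benchmark value never exceeds $B_k$. By stationarity, its expectation is
\[
\lfloor T/L\rfloor\,\E\min\{L\rho_k,S_{k,L}\}\ \ge\ \lfloor T/L\rfloor\, L\,\big(\alpha_k-\E|S_{k,L}/L-\alpha_k|\big).
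\]
Thus $\liminf_T\E[W(\bx)]/T\ge\frac12\sum_k\big(\alpha_k-\E|S_{k,L}/L-\alpha_k|\big)$. By the $L^1$ ergodic theorem, the error terms vanish as $L\to\infty$. Taking the supremum over $\by(\cdot)$ completes the proof.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:lower}: Lower Bounds}\label{app:lower}

Write $w=\sqrt\kappa$. In both constructions, an agent with target rate $1$ has value at rate $\kappa$ during a surge, and faces prices at rate $w+1$. She buys only a $1/(w+1)$ share. The rest goes to agent $0$, who could have reached her budget using items that nobody else wants. The resulting ratio is
\begin{equation}\label{eq:ratio}
\frac{w+\kappa/(w+1)}{w+\kappa}=\frac{2w+1}{(w+1)^2}=r(\kappa).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:tight}}

Constants in $O(\cdot)$ depend only on $\kappa$, and $T$ is large. Put
\[
m=\lceil\kappa\rceil,\qquad L=m+1,\qquad f=\frac mL,\qquad h=\frac\kappa f,\qquad d=\frac{w+1}f .
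\]
Agent $0$ has $\rho_0=w$ and wins all ties. Agents $j=1,\dots,m$ have $\rho_j=1$. Let $T$ be a multiple of $mL$, and cut time into $m$ phases of equal length. A round $t$ is \emph{free} if $L$ divides $t$, and \emph{contested} otherwise.

In a free round, agent $0$ has value $Lw$. In a contested round of phase $j$, agent $j$ has value $h$ and agent $0$ has value $d(1+\mu_{0,t})$. All other values are $0$. The dynamics are deterministic, so this recursion defines a fixed value sequence. We show below that $\mu_{0,t}=O(\eps)$. We may therefore take $\vb_0=Lw$ and $\vb_j=h\le L$.

\xhdr{The optimum.}
Give the free rounds to agent $0$, and the contested rounds of phase $j$ to agent $j$. Agent $0$ gets value $wT=B_0$. Agent $j$ gets all her available value, namely $\kappa T/m\le B_j$. So this allocation is optimal, and $\OPT(\bv)=(w+\kappa)T$. On an interval $I$ it gives at most $w|I|+Lw$ to agent $0$, and at most $\kappa|I|+h$ to agent $j$. This proves (i).

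\xhdr{The agents $j\ge1$.}
Agent $j$ pays at most $d$ in each of her contested rounds, hence at most $(w+1)T/m<0.6\,T$ in total. So her budget never limits her bid. Let $\tau$ be the first round with $B_{0,\tau}<d$, or $T+1$ if there is none. Before $\tau$, agent $0$ bids exactly $d$ in contested rounds. Agent $j$ therefore wins such a round of phase $j$ if and only if
\[
\mu_{j,t}<\mu^*:=\frac hd-1=\frac{\kappa}{w+1}-1,
\]
and $\mu^*>0$. Her multiplier rises by $\eps(d-1)\ge\eps$ after such a win. Otherwise it falls by $\eps$, or to $0$. Up to time $\tau$ it thus stays below $\mu^*+\eps d$, which is less than her cap. It follows that she pays at most $T/m+O(1/\eps)$ before $\tau$. Each unit paid buys value $h/d=\kappa/(w+1)$. Consequently
\begin{equation}\label{eq:lbW}
W(\bx)\le wT+\frac{\kappa}{w+1}\,T+O(1/\eps)+h\,(T+1-\tau).
\end{equation}

\xhdr{Agent $0$.}
Let $s\le t<\tau$ be contested rounds of the same phase $j$, both won by agent $0$. Then $\mu_{j,s}$ and $\mu_{j,t}$ lie in $[\mu^*,\mu^*+\eps d]$. We claim that agent $j$'s multiplier is at least $\mu^*-\eps$ after every contested round in $[s,t]$. This holds after round $s$. Free rounds are never consecutive, so by induction she enters the next contested round with a multiplier of at least $\mu^*-2\eps$. She then either wins and gains at least $\eps$, or loses from a multiplier of at least $\mu^*$. This proves the claim.

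In particular, her multiplier is not projected between $s$ and $t$. So in rounds $s,\dots,t-1$ she pays $(t-s)+(\mu_{j,t}-\mu_{j,s})/\eps\ge t-s-d$. The interval $[s,t]$ has at most $f(t-s)+2$ contested rounds, each with revenue at most $d$, and free rounds have no revenue. Hence agent $0$ pays at most
\[
d\big(f(t-s)+2\big)-(t-s-d)=w(t-s)+3d
\]
during $[s,t]$. Summing over phases, she pays at most $w|I|+3dm$ on any interval $I$ before $\tau$.

Taking $I=[1,\tau-1]$ shows that $T+1-\tau=O(1)$. The same bound shows that her backlog is at most $3dm$ up to time $\tau$, so $\mu_{0,t}=O(\eps)$ in all rounds. Since $1/\eps=o(T)$, part (ii) follows from \eqref{eq:lbW} and \eqref{eq:ratio}. \qed

\subsection{Proof of Theorem~\ref{thm:any}}

Let $\rho_1=1$ and $d=w+1$, and fix $\eta>0$ with $d+\eta<\kappa$.

\xhdr{A stochastic environment.}
Let agent $1$ have value $\kappa$ in all $T$ rounds. The competing bids $d_t$ are independent. Each equals $d$ (a \emph{cheap} round) with probability $1/d$, and $d+\eta$ otherwise. The fixed multiplier that bids $d+\eta/2$ wins exactly the cheap rounds until the budget runs out. It therefore wins $T/d-O(\sqrt T)$ rounds in expectation, all at price $d$.

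Suppose the algorithm wins $N$ rounds, of which $N'$ are not cheap. Under either objective, a cheap round is worth a positive constant, and no round is worth more. So vanishing regret implies $\E[N]\ge T/d-o(T)$. The budget constraint reads $dN+\eta N'\le T$, and hence $\E[N']=o(T)$. There are $T/d$ cheap rounds in expectation, so the expected number of cheap rounds that the algorithm loses is also $o(T)$.

\xhdr{The instance.}
Let $T'=\lfloor T/\kappa\rfloor$ and $B_0=(w+\eta)T'$. In rounds $t\le T'$, the values are $v_{1,t}=\kappa$ and $v_{0,t}=d_t$. Afterwards they are $v_{1,t}=0$ and $v_{0,t}=B_0/(T-T')$, which is at most $\kappa\rho_0$. Giving the first $T'$ rounds to agent $1$ and the rest to agent $0$ is optimal and $(\kappa,\boldsymbol0)$-regular. Thus $\OPT(\bv)=(w+\eta+\kappa)T'$.

Couple this instance with the stochastic environment. During the first $T'$ rounds, the two runs agree as long as agent $0$ has at least $d+\eta$ left. In the stochastic run, with probability $1-o(1)$, agent $1$ loses at most $(1-1/d)T'+o(T)$ of these rounds. They cost agent $0$ at most
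\[
(d+\eta)\frac wd\,T'+o(T)=B_0-\frac{\eta}{d}\,T'+o(T).
\]
So with probability $1-o(1)$ the runs agree through round $T'$. Agent $1$ therefore wins at most $T'/d+o(T)$ of the first $T'$ rounds in expectation, and
\[
\E[W(\bx)]\le\Big(w+\eta+\frac{\kappa}{w+1}\Big)T'+o(T).
\]
By \eqref{eq:ratio}, the theorem follows once $\eta$ is small enough. \qed

\end{document}
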